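\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathfrak{L}}
\newcommand\RR{\mathcal{R}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Tri{\mathrm{B}_2}
\newcommand\St{\mathrm{St}}
\newcommand\Har{\mathrm{Har}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\Aut{\mathrm{Aut}}

\title[Quotient graphs and Steinberg modules]{On quotient graphs and Steinberg modules over function fields of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Grothendieck--Birkhoff Theorem determines how $\GL_n(\F[t])$ acts on its building. We give a substitute for it on an arbitrary projective curve. Let $A$ be the ring of functions regular outside a rational point. We describe the quotient of the Bruhat--Tits tree by $\GL_2(A)$ in closed form, in every genus and over every field. In every rank, we decompose the Steinberg module of $\GL_n(A)$ as a direct sum of Steinberg modules over the constant field. Over a finite field, and for a point of any degree, we show that the Steinberg module is free, with an explicit basis, over every subgroup of finite index whose torsion is $p$-primary. As an application we obtain amalgams and Manin symbols for Hecke congruence subgroups of arbitrary genus and level.
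\end{abstract}

\maketitle

{\footnotesize\textbf{MSC Numbers (2020): 20E08, 11F75 (primary), 14H60, 11R58 (secondary)}}

\section{Introduction}

Quotients of Bruhat--Tits trees by arithmetic groups over function fields were studied by Serre in \cite[\S II.2]{trees}. Let $X$ be a smooth projective geometrically connected curve of genus $g$ over a field $\F$, with function field $K$. Let $P$ be a closed point of degree $\delta$, let $U=X-\{P\}$, and let $A=\OO_X(U)$. The group $\GL_2(A)$ acts on the tree $\mathfrak t$ at $P$, and the vertices of the quotient are classes of vector bundles on $X$. When $\F$ is finite, this quotient is a finite graph with finitely many rays attached. In the simplest case all bundles split, by the Grothendieck--Birkhoff Theorem, and there is a complete answer due to Nagao and Soul\'e \cite{nagao}, \cite{soule}. We write $\Tri$ for the group of invertible upper triangular $2$-by-$2$ matrices.
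\begin{quote}
\textbf{Theorem NS:} \emph{If $A=\F[t]$, the quotient of the building by $\GL_n(A)$ is a sector. For $n=2$ it is a ray, and $\GL_2(A)=\GL_2(\F)*_{\Tri(\F)}\Tri(A)$.}
\end{quote}
Splitting cannot take us much further. Arenas-Carmona and Bravo \cite{AB} proved that, even on the projective line over a finite field, a genus of Eichler orders has non-split members unless its level is a sum of at most two different rational points. In higher genus, non-split bundles fill most of the finite part of the graph.

In this work we replace the splitting of a bundle by the space of sections of its first twist that has any. This gives the quotient graph for every curve with a rational point $P$, and it extends the amalgam in Theorem NS to every genus and rank.

We fix some notation. Let $\OO$ be the local ring at $P$, with uniformizer $\pi$ and residue field $\F(P)$. For a divisor $C$, let $\LL^C$ be the sheaf of functions $f$ with $\mathrm{div}(f)+C\geq0$, and let $\Omega^C$ be the $\F$-space of differentials $\omega$ with $\mathrm{div}(\omega)+C\geq0$. Let $V$ be a $K$-space of dimension $n\geq2$, and let $M\subset V$ be an $A$-lattice of full rank. An \emph{$M$-bundle} is a vector bundle $\Lambda$ with generic fiber $V$ and $\Lambda(U)=M$. It is determined by its stalk $\Lambda_P$, which can be any $\OO$-lattice in $V$, and its space of global sections is $\Lambda(X)=M\cap\Lambda_P$. We write $\pi\Lambda$ for the $M$-bundle with stalk $\pi\Lambda_P$, and $\overline\Lambda=\Lambda_P/\pi\Lambda_P$.
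\begin{quote}
An $M$-bundle $\Lambda$ is \emph{normalized} if $\Lambda(X)\neq0$ and $(\pi\Lambda)(X)=0$. It is \emph{reduced} if, in addition, $\Lambda(X)$ generates $\Lambda_P$.
\end{quote}

Assume for the moment that $\delta=1$. Then the sections of a reduced bundle form an $\F$-structure on $V$. Choosing a basis of sections leads to the set
$$\RR_n=\left\{N\ \Big|\ N\text{ an $A$-lattice},\ A^n\subseteq N\subset K^n,\ N\cap\OO^n=\F^n\right\},$$
on which $\GL_n(\F)$ acts. Its members satisfy $\dim_\F N/A^n\leq ng$. The members of $\RR_1$ are the modules $\LL^D(U)$, where $D$ is an effective divisor on $U$ with $\LL^D(X)=\F$. Such a divisor is called \emph{reduced}.

A \emph{triple} $(D,B,e)$ consists of a reduced divisor $D$, a divisor $B$, and a linear form $e$ on $\Omega^{B-D}$ satisfying the rank condition
\begin{equation}\label{rank}
e(f\Omega^{-D})\neq0\quad\text{for every non-zero }f\in\LL^B(X).
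\end{equation}
We identify it with $\big(D,B+\mathrm{div}(h),\omega\mapsto e(h\omega)\big)$, for every $h\in K^*$. Any $N\in\RR_2$ can be written in Hermite form
\begin{equation}\label{hermite}
N=\LL^D(U)\,e_1\oplus\LL^B(U)\,(ze_1+e_2),
\end{equation}
where $\{e_1,e_2\}$ is the canonical basis, $z\in K$, and $D$ and $B$ are supported in $U$. We put
$$t(N)=\big(D,\ B-P,\ \omega\mapsto\mathrm{Res}_P(z\omega)\big).$$

\begin{theorem}\label{t1}
Let $\F$ be any field, and assume $\delta=1$. Consider the graph whose vertices are the triples and the $\GL_2(\F)$-orbits in $\RR_2$, and whose edges are as follows:
\begin{enumerate}
\item For each triple $(D,B,e)$, one edge joining it to $(D,B-P,e')$, where $e'$ is the restriction of $e$.
\item For each $\Tri(\F)$-orbit in $\RR_2$, represented by $N$, one edge joining the $\GL_2(\F)$-orbit of $N$ to $t(N)$.
\end{enumerate}
This graph is the disjoint union of the quotients $\GL(M)\backslash\mathfrak t$, where $M$ runs over the isomorphism classes of $A$-lattices of rank two.

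The group of a vertex or edge given by an orbit in $\RR_2$ is the corresponding stabilizer. The group of a triple, and of its edge in (1), is $\F^*\times\LL^{D-B}(X)$ if $e\neq0$, and $(\F^*)^2\ltimes\LL^{D-B}(X)$ if $e=0$.
\end{theorem}

In higher rank, our results are best stated in terms of the Tits building $T(V)$, the complex of flags of non-zero proper subspaces of $V$. Its reduced homology in degree $n-2$ is the Steinberg module $\St(V)$, or module of modular symbols. When $\F$ is finite and $Y$ is an abelian group, we also consider the group $\Har(Y)$ of harmonic cochains. These are the $Y$-valued functions on the chambers of the Bruhat--Tits building at $P$ whose sum over the chambers containing any given panel is zero.

\begin{theorem}\label{t2}
Let $\F$ be any field, and assume $\delta=1$. Let $\Lambda$ run over the reduced $M$-bundles.
\begin{enumerate}
\item Extension of scalars from $\F$ to $K$ gives an isomorphism of $\GL(M)$-modules
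$$\bigoplus_\Lambda\St\big(\Lambda(X)\big)\ \cong\ \St(V).$$
\item The complex obtained from $T(V)$ by attaching a cone on each subcomplex $T\big(\Lambda(X)\big)$ is contractible.
\item If $\F$ is finite, restriction to the chambers containing each $\Lambda$ gives an equivariant isomorphism $\Har(Y)\cong\prod_\Lambda\St(\overline\Lambda)\otimes Y$.
\end{enumerate}
\end{theorem}

Thus $\St(V)$ is a direct sum of modules induced from subgroups of $\GL_n(\F)$, one for each orbit of lattices $N\cong M$ in $\RR_n$. There are no relations between different summands, and no hypothesis on the class group of $A$. The next result holds at a point of any degree. We write $\zeta_X(s)=L(q^{-s})/\big((1-q^{-s})(1-q^{1-s})\big)$ for the zeta function of a curve over $\F_q$.

\begin{theorem}\label{t3}
Let $\F=\F_q$ have characteristic $p$, and let $\delta$ be arbitrary. Let $\Gamma\subseteq\GL(M)$ be a subgroup of finite index whose finite subgroups are $p$-groups. Put
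$$r=\frac{[\GL(M):\Gamma]}{q-1}\prod_{i=1}^{n-1}(q^{i\delta}-1)\,\zeta_X(-i).$$
Then $\St(V)$ is a free $\Z[\Gamma]$-module with a basis of $r$ apartment classes. Furthermore, there are $r$ chambers such that evaluation at them is an isomorphism $\Har(Y)^\Gamma\cong Y^r$, for every $\Gamma$-module $Y$.
\end{theorem}

The apartments and chambers are constructed in \S3. The set $\RR_1$ is in bijection with the class group, which has $L(1)$ elements. This count also extends to every rank.

\begin{theorem}\label{t4}
If $\F=\F_q$ and $\delta=1$, the number of lattices in $\RR_n$ isomorphic to $M$ is $L(q)L(q^2)\cdots L(q^{n-1})$. In particular, $|\RR_n|=\prod_{i=0}^{n-1}L(q^i)$.
\end{theorem}

Explicit quotient graphs were known for the projective line, at a point of any degree \cite{trees}, \cite{arenas}, \cite{KMS}, and for elliptic curves \cite{takahashi}. Hecke congruence subgroups over $\F_q[t]$ were treated in \cite{GN} and \cite{AB}, and their cusps over a general curve in \cite{bravo}. We know of no earlier closed description of the whole graph in arbitrary genus. In rank two, Serre proved that the module in Theorem \ref{t3} is stably free of rank $r$ \cite[\S II.2.9]{trees}, and Teitelbaum used this to study harmonic cochains in characteristic $p$ \cite{poisson}. In higher rank, Quillen and Grayson compared $T(V)$ with the unstable part of the building \cite{grayson}, see also \cite{BV}. Kondo and Yasuda proved that modular symbols generate a subgroup of finite index in the top Borel--Moore homology of the quotient \cite{KY}.

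Our method combines several older ideas. The lattices in $\RR_n$ are matrix divisors, as in the work of Weil and Tyurin \cite{tyurin}, and reduced divisors are a standard computational tool \cite{hess}. Shortest vectors were used over number fields by Mendoza and Ash to construct spines \cite{mendoza}, \cite{ash}. The descent on determinants in \S4 is that of Ash and Rudolph \cite{AR}, and our rule for breaking ties comes from the broken-circuit bases of matroid theory \cite{bjorner}. What we add is that the symbols at which this descent stops are linearly independent.

\begin{remark}
When $\delta>1$ we obtain an explicit basis of $\St(V)$, over any field (Lemma \ref{basis}). We do not obtain a closed description of the quotient graph in that case.
\end{remark}

We end with the unit groups of Eichler orders. For a non-zero ideal $\mathfrak n\subseteq A$, let $\Gamma_{\mathfrak n}\subseteq\GL_2(A)$ be the group of matrices that are upper triangular modulo $\mathfrak n$. Let $\RR(\mathfrak n)$ be the set of pairs $(N,N')$, where $N\in\RR_2$ is a free $A$-module and $N'\subseteq N$ is a submodule with $N/N'\cong A/\mathfrak n$.

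\begin{theorem}\label{t5}
Let $\F$ be any field, and assume $\delta=1$.
\begin{enumerate}
\item The group $\Gamma_{\mathfrak n}$ is the fundamental group of a bipartite graph of groups. Its vertices are the cusps $\Gamma_{\mathfrak n}\backslash\mathbb P^1(K)$ and the orbits $\GL_2(\F)\backslash\RR(\mathfrak n)$, its edges are the orbits $\Tri(\F)\backslash\RR(\mathfrak n)$, and its groups are the corresponding stabilizers.
\item The group of coinvariants $\St(K^2)_{\Gamma_{\mathfrak n}}$ is presented, as an abelian group, by generators $\{x\}$, for $x\in\RR(\mathfrak n)$, and relations
$$\{dx\}=\{x\},\qquad\{x\}+\{\alpha x\}=0,\qquad\{x\}+\{\beta x\}+\{\beta^2x\}=0,$$
where $d\in\GL_2(\F)$ is diagonal, $\alpha=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\beta=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$.
\end{enumerate}
\end{theorem}

For $A=\F_q[t]$ we have $\RR(\mathfrak n)=\mathbb P^1(A/\mathfrak n)$, and (2) is the presentation by Manin symbols in \cite{teitelbaum}. An example of genus two is worked out in \S5.

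\section{Bundles and Steinberg modules}

Two $M$-bundles are isomorphic precisely when they lie in the same $\GL(M)$-orbit, and the stabilizer of $\Lambda$ is $\Aut(\Lambda)$. If $\Lambda'\subseteq\Lambda$, then $\deg\Lambda-\deg\Lambda'$ is $\delta$ times the length of $\Lambda_P/\Lambda'_P$. The bundle $\pi^k\Lambda$ has non-zero sections for $k\ll0$ and none for $k\gg0$, so exactly one of these twists is normalized. If $\Lambda$ is normalized, the reduction map $w\mapsto\overline w$ embeds $\Lambda(X)$ in $\overline\Lambda$.

By an \emph{$M$-basis} we mean an ordered $K$-basis $v=(v_1,\dots,v_n)$ of $V$ contained in $M$. It need not generate $M$. We let $\Lambda_v$ be the $M$-bundle with stalk $\bigoplus_i\OO v_i$. Its sections include the $v_i$, so it is reduced as soon as $(\pi\Lambda_v)(X)=0$. In this case we call $v$ a \emph{reduced basis}. We say that $v$ \emph{splits $\Lambda$ at $P$} if $\Lambda_P=\bigoplus_i\pi^{a_i}\OO v_i$ for some integers $a_i$.

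\begin{lemma}\label{deg}
Let $v$ be an $M$-basis and let $\Lambda$ be normalized. Then:
\begin{enumerate}
\item $\deg\Lambda_v\geq0$ and $\deg\Lambda\leq n(g-1+\delta)$.
\item If $v$ splits $\Lambda$ at $P$, then $\Lambda\subseteq\Lambda_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant of $\Lambda_v$ has the non-zero section $v_1\wedge\dots\wedge v_n$. Since $\pi\Lambda$ has no sections, the Riemann--Roch Theorem gives $\deg\Lambda-n\delta+n(1-g)\leq0$. This proves (1). In (2), if $a_i<0$, then $v_i$ is a non-zero section of $\pi\Lambda$, which is impossible.
\end{proof}

\begin{lemma}\label{frame}
Assume $\delta=1$. The map $v\mapsto N_v=\{x\in K^n\mid\sum_ix_iv_i\in M\}$ induces a bijection from the $\GL(M)$-orbits of reduced bases to the lattices $N\cong M$ in $\RR_n$. It identifies the isomorphism classes of reduced $M$-bundles with the $\GL_n(\F)$-orbits of these lattices, and $\Aut(\Lambda_v)$ with the stabilizer of $N_v$.
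\end{lemma}

\begin{proof}
For arbitrary bases of $V$, this map is a bijection from $\GL(M)$-orbits to lattices $N\cong M$ in $K^n$. The basis $v$ lies in $M$ if and only if $A^n\subseteq N_v$. It is then reduced if and only if $N_v\cap\pi\OO^n=0$, which means $N_v\cap\OO^n=\F^n$ because $\OO=\F\oplus\pi\OO$. The last statement holds because the bases $v$ with $\Lambda_v=\Lambda$, for a reduced $\Lambda$, are the $\F$-bases of $\Lambda(X)$.
\end{proof}

We now recall some facts that hold for an $n$-dimensional space $V$ over any field, see \cite[\S2]{AR}. Given non-zero vectors $v_1,\dots,v_n$, the rule $I\mapsto\mathrm{span}(v_i\mid i\in I)$ maps the poset of non-empty proper subsets of $\{1,\dots,n\}$, which is an $(n-2)$-sphere, to $T(V)$. The image of the fundamental class is the \emph{symbol} $[v]=[v_1,\dots,v_n]\in\St(V)$. When $v$ is a basis it is called an apartment class.
\begin{itemize}
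\item[(S1)] (Solomon--Tits) The complex $T(V)$ is homotopy equivalent to a wedge of such spheres. In particular, the symbols generate $\St(V)$.
\item[(S2)] Symbols are skew-symmetric, they do not change when an entry is rescaled, and they vanish on dependent vectors.
\item[(S3)] For $w\neq0$ we have $[v]=\sum_j[v^{(j)}]$, where $v^{(j)}$ is obtained by replacing $v_j$ with $w$.
\item[(S4)] If $v$ is a basis, the cycle $[v]$ has coefficient $\pm1$ at each of the $n!$ full flags spanned by the $v_i$, and coefficient $0$ at all other flags.
\end{itemize}

\begin{lemma}\label{spec}
For every $M$-bundle $\Lambda$ there is a homomorphism $\rho_\Lambda:\St(V)\to\St(\overline\Lambda)$ such that $\rho_\Lambda[u_1,\dots,u_n]=[\overline u_1,\dots,\overline u_n]$ whenever all $u_i$ lie in $\Lambda_P-\pi\Lambda_P$. In particular, $\rho_\Lambda[v]=0$ unless $v$ splits $\Lambda$ at $P$.
\end{lemma}

\begin{proof}
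Send a subspace $W\subset V$ to the image of $W\cap\Lambda_P$ in $\overline\Lambda$. This preserves inclusions and dimensions, so it defines a map $T(V)\to T(\overline\Lambda)$. The image of $\mathrm{span}(u_i\mid i\in I)$ contains $\mathrm{span}(\overline u_i\mid i\in I)$. Comparable maps of posets are homotopic, whence the formula. The last statement follows from (S2) and Nakayama's Lemma.
\end{proof}

\section{Sections and buildings}

A simplex of the Bruhat--Tits building at $P$ is a non-empty set $\sigma$ of $M$-bundles that is totally ordered by inclusion and stable under $\pi^{\pm1}$. Its vertices are the homothety classes in it, and their number is denoted $|\sigma|$. Chambers have $n$ vertices and panels have $n-1$. The apartment of a basis $v$ consists of the simplices whose members are all split by $v$ at $P$. Since $\GL(M)$ preserves degrees, an element that stabilizes $\sigma$ fixes each of its members.

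Every simplex $\sigma$ has a largest member without non-zero sections. Write it as $\pi\Lambda$. Then $\Lambda$ is normalized, and we call it the \emph{top} of $\sigma$. Call an $\F(P)$-subspace $Z\subseteq\overline\Lambda$ \emph{occupied} if it contains the reduction of a non-zero section of $\Lambda$. A bundle between $\pi\Lambda$ and $\Lambda$ has a non-zero section if and only if its image in $\overline\Lambda$ is occupied. This proves the next result.

\begin{lemma}\label{top}
The simplices with top $\Lambda$ correspond bijectively to the chains, possibly empty, of occupied proper subspaces of $\overline\Lambda$.
\end{lemma}

For every normalized $\Lambda$, choose a full flag $0=W_0\subset W_1\subset\dots\subset W_m=\Lambda(X)$ of $\F$-subspaces. Note that $m\leq n\delta$. The \emph{height} $\hgt(w)$ of a non-zero section is the least $i$ with $w\in W_i$. A \emph{lowest section} of an occupied subspace $Z$ is a non-zero section $w$ of least height with $\overline w\in Z$. It is unique up to $\F^*$, because two independent sections of equal height have a non-zero linear combination of smaller height.

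A chamber $\sigma$ with top $\Lambda$ is given by a full flag
$$\overline\Lambda=Z_1\supset Z_2\supset\dots\supset Z_n\supset Z_{n+1}=0,$$
with $Z_n$ occupied. Let $v_i$ be a lowest section of $Z_i$. The \emph{weight} of $\sigma$ is the pair
$$\Big(\deg\Lambda,\ \sum_i\hgt(v_i)\Big).$$
Weights are ordered lexicographically. By Lemma \ref{deg}, only finitely many weights exceed a given one, so we can argue by descending induction on them.

We call $\sigma$ \emph{standard} if $\overline v_i\notin Z_{i+1}$ for every $i$. In this case $\hgt(v_1)<\dots<\hgt(v_n)$, and the $\overline v_i$ form a basis of $\overline\Lambda$. Hence $v(\sigma)=(v_1,\dots,v_n)$ is a reduced basis with $\Lambda_{v(\sigma)}=\Lambda$. Its symbol and its apartment depend only on $\sigma$. We write $[\sigma]=[v(\sigma)]$, and we speak of the apartment of $\sigma$.

\begin{lemma}\label{down}
A standard chamber $\sigma$ has strictly larger weight than every other chamber in its apartment.
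\end{lemma}

\begin{proof}
Let $v=v(\sigma)$, and let $\tau\neq\sigma$ be a chamber in the apartment. The top of $\tau$ is contained in $\Lambda_v$, by Lemma \ref{deg}. If the inclusion is strict, the degree is smaller. Otherwise, the flag of $\tau$ has the form $Z'_i=\mathrm{span}(\overline v_{s(i)},\dots,\overline v_{s(n)})$, for a permutation $s\neq\mathrm{id}$. A lowest section of $Z_i'$ has height at most $\min_{j\geq i}\hgt(v_{s(j)})$. This minimum is at most $\hgt(v_{s(i)})$, and it is strictly smaller for some $i$, as $s$ is not increasing.
\end{proof}

\begin{lemma}\label{up}
A non-standard chamber $\sigma$ has a panel such that every other chamber containing that panel has strictly larger weight than $\sigma$.
\end{lemma}

\begin{proof}
Take the largest $i$ with $\overline v_i\in Z_{i+1}$. Then $i<n$, and $v_i$ is also a lowest section of $Z_{i+1}$. By maximality $\overline v_i\notin Z_{i+2}$, whence $Z_{i+1}=Z_{i+2}+\F(P)\overline v_i$. Consider the panel obtained by omitting $Z_{i+1}$. Any other chamber containing it replaces $Z_{i+1}$ with a subspace $Z'\subset Z_i$ that does not contain $\overline v_i$. If $Z'$ is occupied, the top does not change, and a lowest section of $Z'$ is higher than $v_i$. If $Z'$ is not occupied, the new chamber has a member without non-zero sections that strictly contains $\pi\Lambda$, so its top has larger degree.
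\end{proof}

When $\F$ is finite, let $s(\Lambda)$ be the number of standard chambers with top $\Lambda$. It vanishes unless $\Lambda$ is reduced.

\begin{lemma}\label{euler}
If $\F$ is finite and $\Lambda$ is normalized, then $\sum_\sigma(-1)^{|\sigma|-1}=(-1)^{n-1}s(\Lambda)$, where $\sigma$ runs over the simplices with top $\Lambda$. In particular, $s(\Lambda)$ does not depend on the chosen flag.
\end{lemma}

\begin{proof}
For an occupied $Z$, let $c(Z)$ be the sum of $(-1)^{k-1}$ over all chains $Z=Z_1\supsetneq\dots\supsetneq Z_k$ of occupied subspaces. By Lemma \ref{top}, we must compute $c(\overline\Lambda)$. If $Z$ is a line, then $c(Z)=1$.

Assume $\dim Z>1$, and let $w$ be a lowest section of $Z$. Given a chain, let $Z'$ be its largest member not containing $\overline w$, or $0$ if there is none. The subspace $Z''=Z'+\F(P)\overline w$ is occupied, and it is comparable with every member of the chain. If $Z''\neq Z$, inserting or deleting $Z''$ changes the sign and does not change $Z'$. These chains cancel in pairs. We are left with
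$$c(Z)=-\sum_{Z'}c(Z'),$$
where $Z'$ runs over the occupied hyperplanes of $Z$ not containing $\overline w$. Iterating this identity produces the standard flags, each with sign $(-1)^{n-1}$.
\end{proof}

\section{Proof of Theorems \ref{t1} to \ref{t4}}

We first prove three key lemmas. In them, $\delta$ is arbitrary.

\begin{lemma}\label{basis}
The symbols $[\sigma]$, for $\sigma$ a standard chamber, form a $\Z$-basis of $\St(V)$.
\end{lemma}

\begin{proof}
By (S1) and (S2), the symbols of the $M$-bases $v$ generate $\St(V)$. We show by induction on $\deg\Lambda_v\geq0$ that each is a combination of standard symbols.

If $v$ is not reduced, apply (S3) with a non-zero section $w$ of $\pi\Lambda_v$. Each $v^{(j)}$ is either dependent or an $M$-basis with $\Lambda_{v^{(j)}}\subsetneq\Lambda_v$, so the induction applies.

If $v$ is reduced, we use a second induction, on $\sum_i\hgt(v_i)$. Order $v$ by non-decreasing height, and set $Z_i=\mathrm{span}(\overline v_i,\dots,\overline v_n)$. If each $v_i$ is a lowest section of $Z_i$, then $[v]$ is standard. Otherwise, there are an index $i$ and a non-zero section $w$ with $\overline w\in Z_i$ and $\hgt(w)<\hgt(v_i)$. Apply (S3) with this $w$. If $v^{(j)}$ is a basis, then $\Lambda_{v^{(j)}}\subseteq\Lambda_v$. Equality requires the $j$-th coordinate of $\overline w$ to be non-zero. It therefore forces $j\geq i$, and then the sum of the heights decreases. This proves that the standard symbols generate.

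Now assume $\sum_\tau a_\tau[\tau]=0$ is a non-trivial relation among standard symbols. Choose $\sigma$ of maximal weight with $a_\sigma\neq0$, and let $\Lambda$ be its top. By Lemma \ref{spec} and (S4), the flag of $\sigma$ occurs in $\rho_\Lambda[\tau]$ only if $\sigma$ lies in the apartment of $\tau$. When $a_\tau\neq0$ this implies $\tau=\sigma$, by Lemma \ref{down}. The coefficient of that flag in the image of the relation is therefore $\pm a_\sigma\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{harm}
Assume $\F$ is finite. Every $Y$-valued function on the set of standard chambers extends uniquely to a harmonic cochain.
\end{lemma}

\begin{proof}
By Lemma \ref{up}, the value of a harmonic cochain at a non-standard chamber is determined by its values at chambers of larger weight. Uniqueness follows by descending induction.

For a standard chamber $\tau$, let $c_\tau$ be the function that vanishes outside the apartment of $\tau$, and that takes the value $(-1)^k$ on the chambers of this apartment at gallery distance $k$ from $\tau$. It is harmonic. A given chamber $\sigma$ lies in the support of only finitely many $c_\tau$. Indeed, by Lemma \ref{deg}, the top of such a $\tau$ contains the top of $\sigma$ and has bounded degree. Hence $\sum_\tau c_\tau y_\tau$ is a harmonic cochain for arbitrary $y_\tau\in Y$. By Lemma \ref{down}, its value at a standard chamber $\sigma$ is $y_\sigma$ plus a combination of elements $y_\tau$ with $\tau$ of larger weight. We can thus choose the $y_\sigma$, by descending induction, to obtain any prescribed values.
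\end{proof}

For the next lemma we need Siegel's mass formula \cite{DR}. It states that, for $\F=\F_q$, the sum of $1/|\Aut(\Lambda)|$ over the isomorphism classes of bundles of rank $n$ with any given determinant is
$$\mu=\frac{q^{(n^2-1)(g-1)}}{q-1}\prod_{i=2}^{n}\zeta_X(i)=\frac1{q-1}\prod_{i=1}^{n-1}\zeta_X(-i).$$
The second equality is the functional equation.

\begin{lemma}\label{mass}
If $\F=\F_q$, and $\Lambda$ runs over the isomorphism classes of reduced $M$-bundles, then
$$\sum_\Lambda\frac{s(\Lambda)}{|\Aut(\Lambda)|}=\mu\prod_{i=1}^{n-1}(q^{i\delta}-1).$$
\end{lemma}

\begin{proof}
The degrees of the $M$-bundles form one class modulo $\delta$. By Steinitz's Theorem, the $M$-bundles of one such degree represent all the bundles with a certain determinant, so their mass is $\mu$. It follows that the sum
$$\chi=\sum_\sigma\frac{(-1)^{|\sigma|-1}}{|\GL(M)_\sigma|},$$
over the orbits of simplices, converges absolutely. Grouping simplices by their tops, Lemma \ref{euler} shows that $(-1)^{n-1}\chi$ is the left hand side of the formula.

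We compute $\chi$ in a second way. Fix a degree $d$ in the class above, and assign to each simplex $\sigma$ its largest member $\Lambda$ of degree at most $d$. The simplex is determined by $\Lambda$ and a flag in $\pi^{-1}\Lambda_P/\Lambda_P$, whose successive quotients have dimensions $n_1,\dots,n_k$, where $k=|\sigma|$. The only constraint is that $\deg\Lambda=d-j\delta$ with $0\leq j<n_1$. Put $Q=q^\delta$ and $b_j=\prod_{i=1}^j(1-Q^i)$. There are $b_n/(b_{n_1}\cdots b_{n_k})$ flags with these dimensions, whence
$$\chi=\mu\,b_n\sum_{n_1+\dots+n_k=n}\frac{(-1)^{k-1}n_1}{b_{n_1}\cdots b_{n_k}}.$$
The last sum is the coefficient of $x^n$ in $u(x)=xE'(x)/E(x)$, where $E(x)=\sum_{j\geq0}x^j/b_j$. From $E(Qx)=(1-x)E(x)$ we get $u(x)-u(Qx)=x/(1-x)$, so this coefficient is $1/(1-Q^n)$. We conclude that $\chi=\mu\,b_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Represent each vertex of $\mathfrak t$ by its normalized bundle $\Lambda$. Then $\Lambda(X)$ has dimension $1$ or $2$. By Lemma \ref{top}, the edges correspond bijectively to the pairs $(\Lambda,\ell)$, where $\Lambda$ is normalized and $\ell\subseteq\Lambda(X)$ is a line. The other endpoint is the bundle $\Lambda_\ell$ with stalk $\pi\Lambda_P+\OO\ell$. It is normalized, and $\Lambda_\ell(X)=\ell$. It remains to classify these data up to isomorphism.

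Assume first that $\Lambda(X)=\F w$. The zero divisor $D$ of $w$ is supported in $U$. The saturated line subbundle containing $w$ gives an exact sequence
$$0\to\LL^D\to\Lambda\to\LL^B\to0,$$
in which $1$ maps to $w$. By Serre duality, its class in $H^1(X,\LL^{D-B})$ is a linear form $e$ on $\Omega^{B-D}$. The connecting map $\LL^B(X)\to H^1(X,\LL^D)$ sends $f$ to the form $\omega\mapsto e(f\omega)$ on $\Omega^{-D}$. Hence the middle term of such a sequence has only the multiples of $w$ as sections precisely when $D$ is reduced and \eqref{rank} holds. It is then normalized, since $w$ does not vanish at $P$.

Every isomorphism between two such bundles preserves the exact sequence. Their isomorphism classes therefore correspond to the triples, with the identification made in \S1. An automorphism acts by scalars on $\LL^D$ and $\LL^B$. These scalars must agree if $e\neq0$, and they are arbitrary if $e=0$. The automorphisms acting trivially on both form the group $\mathrm{Hom}(\LL^B,\LL^D)=\LL^{D-B}(X)$. There is a single edge with top $\Lambda$, so it is fixed by $\Aut(\Lambda)$. Its other endpoint is the preimage of $\LL^{B-P}$, whose extension class is the restriction of $e$. This accounts for the edges in (1).

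Assume next that $\Lambda(X)$ has dimension $2$, i.e., that $\Lambda$ is reduced. By Lemma \ref{frame}, the classes of such bundles are the $\GL_2(\F)$-orbits in $\RR_2$. Taking $\ell=\F e_1$, the classes of pairs $(\Lambda,\ell)$ are the $\Tri(\F)$-orbits, and the stabilizers are as stated. If $N$ is given by \eqref{hermite}, the bundle $\Lambda_\ell$ has stalk $\OO e_1\oplus\pi\OO e_2$, so it is an extension of $\LL^{B-P}$ by $\LL^D$. This extension is split by $ze_1+e_2$ over $U$ and by $e_2$ at $P$. Its class is, up to sign, the image of $z$ in
$$K\big/\big(\LL^{D-B}(U)+\pi^{-1}\OO\big)=H^1(X,\LL^{D-B+P}),$$
which is the form $\omega\mapsto\mathrm{Res}_P(z\omega)$. Thus $t(N)$ is a triple, and it is the class of $\Lambda_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\iota_\Lambda:\St\big(\Lambda(X)\big)\to\St(V)$ be the natural map. Its image is generated by the symbols of the bases $v$ with $\Lambda_v=\Lambda$, so the map in (1) is onto by Lemma \ref{basis}. By Lemma \ref{spec}, the composite $\rho_\Lambda\iota_\Lambda$ is the isomorphism induced by $\Lambda(X)\cong\overline\Lambda$. By the same lemma and Lemma \ref{deg}, we have $\rho_\Lambda\iota_{\Lambda'}=0$ unless $\Lambda\subseteq\Lambda'$. Given a non-zero element $(x_\Lambda)$ of the direct sum, choose $\Lambda$ of maximal degree with $x_\Lambda\neq0$. Then $\rho_\Lambda$ sends the image of this element to $\rho_\Lambda\iota_\Lambda(x_\Lambda)\neq0$. This proves (1).

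Let $\mathcal X$ be the complex in (2). By (S1), the homology of the pair $\big(\mathcal X,T(V)\big)$ is concentrated in degree $n-1$, and the reduced homology of $T(V)$ in degree $n-2$. The boundary map between them is the isomorphism in (1), so $\mathcal X$ is acyclic. For $n=2$ this means that it is a tree. For $n\geq3$ it suffices to show that $\mathcal X$ is simply connected. The cones are attached along connected subcomplexes, so $\pi_1\big(T(V)\big)$ maps onto $\pi_1(\mathcal X)$. This settles the case $n\geq4$, by (S1).

For $n=3$ we must show that the hexagon defined by an $M$-basis $v$ is null-homotopic in $\mathcal X$. If $v$ is reduced, the hexagon lies in a cone. Otherwise, take a non-zero section $w$ of $\pi\Lambda_v$. Taking spans maps the subdivided $1$-skeleton of the tetrahedron with vertices $w,v_1,v_2,v_3$ to $T(V)$. The boundaries of three of its faces are the loops defined by the $v^{(j)}$. If $v^{(j)}$ is dependent, its loop lies in the star of $\mathrm{span}(v^{(j)})$. If not, its loop is null-homotopic by induction on $\deg\Lambda_v$. Hence the boundary of the fourth face is null-homotopic too, and (2) follows.

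For (3), note that every line in $\overline\Lambda$ is occupied when $\Lambda$ is reduced, so all the chambers containing $\Lambda$ have top $\Lambda$. The group $\St(\overline\Lambda)\otimes Y$ consists of the $Y$-valued functions on these chambers that are harmonic at every panel containing $\Lambda$. By Lemma \ref{up}, whose panel contains the top, such a function is determined by its values at standard chambers. Restriction from $\prod_\Lambda\St(\overline\Lambda)\otimes Y$ to functions on standard chambers is therefore injective. Its composite with the map in (3) is bijective by Lemma \ref{harm}, so both maps are bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The stabilizer $\Gamma_\Lambda$ of a normalized bundle is a finite $p$-group, so it preserves a full flag in $\Lambda(X)$. Choose such a flag for one bundle in each $\Gamma$-orbit, and translate it to the others. With this choice, $\Gamma$ permutes the standard chambers, and $\gamma[\sigma]=[\gamma\sigma]$. If $\gamma$ fixes a standard chamber $\sigma$, it multiplies each vector of $v(\sigma)$ by an element of $\F^*$. Its order then divides $q-1$, whence $\gamma=1$. The action is thus free, and the number of orbits is
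$$\sum_{\Lambda\bmod\Gamma}\frac{s(\Lambda)}{|\Gamma_\Lambda|}=[\GL(M):\Gamma]\sum_{\Lambda\bmod\GL(M)}\frac{s(\Lambda)}{|\Aut(\Lambda)|}=r,$$
by Lemma \ref{mass}. Both statements follow by applying Lemma \ref{basis} and Lemma \ref{harm} to a set of representatives of these orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\Lambda$ be reduced. To build a standard flag, we choose each $Z_{i+1}$ among the $q^{n-i}$ hyperplanes of $Z_i$ that miss its lowest section. Hence $s(\Lambda)=q^{n(n-1)/2}$. If $R$ is the number of lattices $N\cong M$ in $\RR_n$, Lemma \ref{frame} and Lemma \ref{mass} give
$$\frac{q^{n(n-1)/2}R}{|\GL_n(\F)|}=\frac1{q-1}\prod_{i=1}^{n-1}\frac{L(q^i)}{q^{i+1}-1}.$$
This is the first formula. The second follows, as there are $L(1)$ isomorphism classes of lattices $M$.
\end{proof}

\section{Computing graphs of groups for congruence subgroups of $\GL_2(A)$}

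In this section $\delta=1$, $n=2$ and $M=A^2$. Let $\mathcal P$ be the set of submodules $M'\subseteq M$ with $M/M'\cong A/\mathfrak n$. It can be identified with $\mathbb P^1(A/\mathfrak n)$. Since $\mathrm{SL}_2(A/\mathfrak n)$ is generated by elementary matrices, $\GL_2(A)$ acts transitively on $\mathcal P$. The stabilizer of $A\oplus\mathfrak n$ is $\Gamma_{\mathfrak n}$. Theorem \ref{t1} therefore also gives the graph $\Gamma_{\mathfrak n}\backslash\mathfrak t$. The vertices or edges above a given vertex or edge of $\GL_2(A)\backslash\mathfrak t$ are the orbits of its group on $\mathbb P^1(A/\mathfrak n)$.

\begin{proof}[Proof of Theorem \ref{t5}]
By Theorem \ref{t2}, the group $\Gamma_{\mathfrak n}$ acts on a bipartite tree $\mathcal X$. Its vertices are the points of $\mathbb P^1(K)$ and the reduced bundles. Its edges are the pairs $(\Lambda,\ell)$, with $\ell$ a line in $\Lambda(X)$. The reduced bundles are the reduced bases modulo $\GL_2(\F)$, and the edges are the reduced bases modulo $\Tri(\F)$. The group $\Gamma_{\mathfrak n}$ acts freely on reduced bases. By Lemma \ref{frame} and the transitivity on $\mathcal P$, writing $A^2$ and $A\oplus\mathfrak n$ in the coordinates of a basis identifies the set of orbits with $\RR(\mathfrak n)$. Statement (1) now follows from Bass--Serre theory \cite[\S I.5]{trees}.

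The group $\St\big(\Lambda(X)\big)$ consists of the formal sums of lines in $\Lambda(X)$ of total degree zero. It is presented by the differences $(a,b)=a-b$ of distinct lines, subject to $(a,b)+(b,a)=0$ and to $(a,b)+(b,c)+(c,a)=0$ for distinct $a,b,c$. Any three distinct lines are spanned by $v_1$, $v_2$ and $-v_1-v_2$, for some basis $v$ of $\Lambda(X)$. By Theorem \ref{t2}, the group $\St(K^2)$ is thus presented by the symbols of the reduced bases, subject to
$$[vd]=[v],\qquad[v]+[v\alpha]=0,\qquad[v]+[v\beta]+[v\beta^2]=0.$$
Taking coinvariants gives (2).
\end{proof}

\begin{example}
Let $\F=\F_2$, let $X$ be the curve $y^2+y=x^5+x^3+1$ of genus $2$, and let $P$ be its point at infinity. The curve has one point over $\F_2$ and five over $\F_4$, so $L(T)=1-2T+2T^2-4T^3+4T^4$. As $L(1)=1$, the ring $A$ is principal. The polynomials $x$, $x+1$ and $x^2+x+1$ are prime in $A$.

For $N\in\RR_2$, the order ideal of $N/A^2$ has a generator $\phi$ with a pole of order at most $4$ at $P$. Hence $\phi\in\F_2[x]$ has degree at most $2$. A lattice containing $A^2$ with this order ideal lies in $\RR_2$ if and only if it contains no non-zero vector $\phi^{-1}(f_1,f_2)$, with $f_i\in\F_2[x]$ and $\deg f_i<\deg\phi$. This excludes $x^{-1}A^2$ and $(x+1)^{-1}A^2$. All other candidates are given by a point $\lambda\in\mathbb P^1(A/\phi)$, and we obtain the following list.
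\begin{center}
\begin{tabular}{l|l|c}
$\phi$ & condition on $\lambda$ & lattices\\ \hline
$1$ & none & $1$\\
$x$, $x+1$ & $\lambda\notin\mathbb P^1(\F_2)$ & $2+2$\\
$x(x+1)$ & neither component in $\mathbb P^1(\F_2)$ & $4$\\
$x^2$, $(x+1)^2$ & reduction not in $\mathbb P^1(\F_2)$ & $8+8$\\
$x^2+x+1$ & $\lambda\notin\mathbb P^1(\F_4)$ & $12$
\end{tabular}
\end{center}
The total is $37=L(2)$, as Theorem \ref{t4} requires. The group $\GL_2(\F_2)$ has one fixed point, six orbits with stabilizer $\Z/3\Z$, and four free orbits. These are joined to the only cusp by one, one and three edges each, respectively. Theorem \ref{t5} gives
$$\GL_2(A)\cong\Big(\GL_2(\F_2)*_{\Tri(\F_2)}\Tri(A)\Big)*(\Z/3\Z)^{*6}*\Z^{*8}.$$
\end{example}

\end{document}
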